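# The activation threshold of an asymmetric VI-NES with dry friction: A comparison approach

Claude

*Autonomous unpublished manuscript*

**Abstract** This paper determines the smallest amplitude at which a vibro-impact nonlinear energy sink (VI-NES) with unequal coefficients of restitution and direction-dependent dry friction can sustain resonance. The periodic orbits with two alternating impacts are obtained in closed form, together with their stability. Their lowest amplitude is then proved to be a threshold for all motions. Below it, no motion is resonant, whether periodic or chaotic and whatever its sequence of impacts, reversals and sticking phases. The proof requires only an explicit bound on the amplitude. Under further explicit conditions, faster motions are excluded as well. The threshold increases strictly with each friction coefficient, decreases strictly with each coefficient of restitution, and remains a lower bound for the coupled system in the limit of small mass ratio.

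**Keywords** VI-NES · impact map · friction · asymmetry · activation threshold · comparison principle · targeted energy transfer

## 1 Introduction

Lightly damped structures can be protected against resonant vibrations by small passive attachments. A vibro-impact nonlinear energy sink (VI-NES) is such an attachment, consisting of a mass that travels inside a cavity and dissipates energy at its walls. It relies on targeted energy transfer, which sets in when the absorber is captured into resonance with its host [1–3]. Capture requires a sufficiently large amplitude, and this activation threshold is a central quantity in the design of the device. It is commonly identified with the fold of the slow invariant manifold (SIM), i.e. the lowest amplitude of the motion with two symmetric impacts per cycle [2–5].

Two-impact motions of the frictionless absorber with equal walls have long been studied analytically, including those with unequally spaced impacts [6–8]. Impact maps have since been applied to the coupled system [9], to unequal coefficients of restitution [10] and to dry friction with sticking [11]. The closest work is that of Youssef, Karoui and Leine [12,13]. They formulate the impact map for a VI-NES with friction and asymmetry, and derive the symmetric orbits of the symmetric absorber and their stability range in closed form. For the asymmetric absorber they use numerical continuation, and observe that two-impact orbits appear at a fold whose amplitude grows with friction.

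However, an impact map examines one prescribed impact sequence at a time. It cannot exclude that another sequence, or a non-periodic motion, is resonant below the fold. The available global results concern other questions: the attractivity of the rest state of a bouncing ball [14], computer-assisted bounds on attractors of a frictionless impact pair [15], and the coexistence of conservative and dissipative dynamics between elastic walls with friction [16,17]. To the best of the author's knowledge, the fold has not been proved to be a threshold for all motions, even in the symmetric frictionless case.

This work gives such a proof for the asymmetric absorber with friction, and replaces the continuation of two-impact orbits by explicit formulas. The underlying idea is the use of sub- and supersolutions for monotone recurrence relations, due to Angenent [18] and applied to a bouncing ball by Marò [19]. That theory does not apply directly, since repeated impacts and sticking destroy the recurrence relation. It is replaced here by two inequalities that every motion satisfies.

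The paper first describes the model and solves the impact map for two alternating impacts, followed by the stability of these solutions. Next, the threshold is established for arbitrary motions. Finally, the results are evaluated for the three configurations considered in [12].

## 2 System description

The model is that of [12]. A linear oscillator of mass $M$ and natural frequency $\omega_0$ carries a horizontal cavity of width $2b$, which contains a particle of mass $\epsilon M$. Their displacements $q_1$ and $q_2$ define $v=(q_1+\epsilon q_2)/b$ and $w=(q_1-q_2)/b$, and $\tau$ is the time scaled by $\omega_0$. For $\epsilon\ll1$, the motion $v=C\sin(\Omega\tau+\gamma)$ is regarded as prescribed. The coupled system is taken up again in Section 5.5.

The phase $t=\Omega\tau+\gamma$ is used as time, and a dot denotes $\mathrm d/\mathrm dt$. For $|w|<1$,

$$
\ddot w=\begin{cases}-C\sin t+f_R, & \dot w<0\quad(\mathrm L\to\mathrm R),\\ -C\sin t-f_L, & \dot w>0\quad(\mathrm R\to\mathrm L),\end{cases}\tag{1}
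$$

where $f_{L,R}=(1+\epsilon)\mu_{L,R}\,\tilde g/\Omega^2\ge0$. Here $\mu_{L,R}$ are the friction coefficients and $\tilde g=g/(b\omega_0^2)$. At the walls,

$$
\dot w^+=-r_L\dot w^-\ \text{ at } w=1\ (\mathrm L),\qquad \dot w^+=-r_R\dot w^-\ \text{ at } w=-1\ (\mathrm R),\tag{2}
$$

with $r_L,r_R\in(0,1]$ and $r_Lr_R<1$. The following abbreviations are used:

$$
R_{L,R}=\frac{1-r_{L,R}}{1+r_{L,R}},\quad R=\frac{R_L+R_R}{2},\quad \delta=\frac{R_R-R_L}{2},\quad f_-=\min(f_L,f_R),\quad f_+=\max(f_L,f_R).\tag{3}
$$

A *motion* is an absolutely continuous function $w$ with $|w|\le1$ whose velocity has locally bounded variation, as in [20]. Inside the cavity, $\dot w$ is absolutely continuous and obeys (1) wherever $\dot w\neq0$. At every instant of contact, (2) holds. No further assumption is made, so that sticking, chatter and persistent contact are all allowed, and uniqueness is not needed.

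A *crossing* is a passage from one wall to the other without contact in between. Let $t_0<t_1<\dots$ be the instants at which the crossings start, with even indices at the left wall. Thus $t_n$ is the last contact before the absorber changes sides. A motion is called *$1{:}k$ resonant* if it has infinitely many crossings and

$$
\liminf_{n\to\infty}\frac{t_n}{n}\le k\pi\le\limsup_{n\to\infty}\frac{t_n}{n}.\tag{4}
$$

This includes every motion with on average two crossings per $k$ cycles, regardless of its period or of additional impacts. The simplest examples are the $\mathcal P_2^k$-orbits, which have period $2k\pi$, two alternating impacts and non-zero relative velocity in between.

## 3 Impact map

The impact map is transcendental in the impact times. It becomes linear if the flight durations are prescribed and the amplitude and phase are treated as the unknowns.

### 3.1 Elementary mappings for alternating impacts

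Let $j=1$ denote the direction L→R and $j=2$ the direction R→L, with speeds counted positive in that direction. While the absorber slides forward, its speed changes at the rate

$$
g_1(t)=C\sin t-f_R,\qquad g_2(t)=-C\sin t-f_L.\tag{5}
$$

The *reference flight* on a given time interval is the unique profile $e$ with $\dot e=g_j$ and $\int e\,\mathrm dt=2$. It describes an actual crossing if $e>0$. For $j=1$ and the interval $[m-a,m+a]$, it reads

$$
e(m+x)=\frac1a-f_Rx+X\Big(\frac{\sin a}{a}-\cos x\Big)+Y\sin x,\qquad (X,Y)=C(\cos m,\sin m).\tag{6}
$$

For $j=2$, $f_R$ is replaced by $f_L$ and $C$ by $-C$.

### 3.2 Closed form of the periodic orbits

Consider reference flights $e_1$ on $[\alpha,\beta]$ and $e_2$ on $[\beta,\alpha+2k\pi]$. Their half-durations satisfy $a_1+a_2=k\pi$, and their midpoints are $m$ and $m+k\pi$. By (6), the departure speeds $D_j$ and arrival speeds $A_j$ are

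$$
D_j=U_j-V_j,\qquad A_j=U_j+V_j,\qquad U_j=\frac1{a_j}+X\varphi_j,\tag{7}
$$

where

$$
\varphi_1=\frac{\sin a_1}{a_1}-\cos a_1,\quad \varphi_2=\frac{\sin a_1}{a_2}+\cos a_1,\quad V_1=Y\sin a_1-f_Ra_1,\quad V_2=Y\sin a_1-f_La_2 .
$$

The impact law requires that the residuals

$$
E_L=\frac{D_1-r_LA_2}{1+r_L},\qquad E_R=\frac{D_2-r_RA_1}{1+r_R}\tag{8}
$$

vanish. Using $1/(1+r_i)=(1+R_i)/2$, their difference and sum become

$$
E_L-E_R=c+dX,\qquad \tfrac12(E_L+E_R)=Rq\,(1+X\sin a_1)+h-Y\sin a_1,\tag{9}
$$

with coefficients that depend only on $a_1$:

$$
\begin{aligned}
c&=\frac{1-\delta}{a_1}-\frac{1+\delta}{a_2}+R(f_Ra_1-f_La_2), & d&=(1-\delta)\varphi_1-(1+\delta)\varphi_2,\\
q&=\frac12\Big(\frac1{a_1}+\frac1{a_2}\Big), & h&=\tfrac12\big[(1-\delta)f_Ra_1+(1+\delta)f_La_2\big].
\end{aligned}
$$

Since $Rq+h>0$, there is no solution with $\sin a_1=0$. Hence, the solutions of $E_L=E_R=0$ are

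$$
X=-\frac cd,\qquad Y=\frac{Rq+h}{\sin a_1}+RqX,\qquad C^2=X^2+Y^2,\qquad 0<a_1<k\pi.\tag{10}
$$

Where $d=0$, solutions exist only if $c=0$, and $X$ is then arbitrary. The symmetric orbits of [12] are this exceptional case, with $a_1=k\pi/2$ and $k$ odd.

For bounded $C$, one has $E_L\to\infty$ as $a_1\to0$ and $E_R\to\infty$ as $a_2\to0$. Therefore, the minimum

$$
C_{\rm act}=\min\big\{\sqrt{X^2+Y^2}:\ (a_1,X,Y)\text{ satisfies (10)}\big\}\tag{11}
$$

is attained. Its evaluation amounts to minimizing an explicit function of one variable. A zero of both $c$ and $d$ contributes the value $(Rq+h)/(|\sin a_1|\sqrt{1+R^2q^2})$.

### 3.3 Admissibility condition

The $\mathcal P_2^k$-orbits are exactly the solutions (10) with $e_1,e_2>0$. It is now shown that positivity is automatic for

$$
C<\bar C=\min\Big\{\frac3k,\ \frac{2+k^2\pi^2f_-}{2\pi k^2+2k/3}\Big\}.\tag{12}
$$

For later use, a wider class of profiles is considered. A *cycle* is a pair of Lipschitz functions $u_1$ on $[\alpha,\beta]$ and $u_2$ on $[\beta,\alpha+2k\pi]$ with three properties:

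- $\dot u_j=g_j$ wherever $u_j>0$;
- the initial value of each profile is at most the positive part of the final value of the other;
- $\int u_j\,\mathrm dt\ge2$.

Let $u$ be the periodic concatenation, and suppose that one of the profiles is non-positive at some instant $t^*$. For $t^*<t<t^*+2k\pi$ with $u(t)>0$, let $s\in[t^*,t]$ be the last instant at which a one-sided value of $u$ is non-positive. After $s$, the speed grows at most at the rate $C|\sin t|-f_-$ and can only jump downward.

The function $P(t)=\int_0^t(|\sin x|-2/\pi)\,\mathrm dx$ is $\pi$-periodic with zero mean, and

$$
\kappa=\max|P|=\sqrt{1-4/\pi^2}+\tfrac2\pi\arcsin\tfrac2\pi-1=0.2105\ldots<\tfrac{2}{3\pi}.
$$

With $\nu=\max(0,2C/\pi-f_-)$, it follows that

$$
u(t)\le\int_s^t(C|\sin x|-f_-)\,\mathrm dx\le\nu\,(t-t^*)+C\big(P(t)+\kappa\big).\tag{13}
$$

The right-hand side is non-negative, so it also bounds $u$ where $u\le0$. Integration over one period gives $4\le2k^2\pi^2\nu+2k\pi\kappa C$, which contradicts (12).

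Therefore, *for $C<\bar C$ both profiles of every cycle are strictly positive on their closed intervals.* This applies in particular to reference flights with $E_L\le0$ and $E_R\le0$. Every solution (10) with $C<\bar C$ is thus a $\mathcal P_2^k$-orbit.

## 4 Linear stability and bifurcation analysis

Perturbations of a $\mathcal P_2^k$-orbit are measured by the travelled distance $\Delta y$ and the speed $\Delta u$ at a fixed time. During a flight, $\Delta u$ is constant. At an impact with arrival speed $A$, the impact time shifts by $-\Delta y/A$, which leads to the usual saltation matrix [21]. The monodromy matrix is

$$
\mathbf A=\begin{pmatrix}r_L&0\\ \eta_L&r_L\end{pmatrix}\begin{pmatrix}1&2a_2\\0&1\end{pmatrix}\begin{pmatrix}r_R&0\\ \eta_R&r_R\end{pmatrix}\begin{pmatrix}1&2a_1\\0&1\end{pmatrix},\tag{14}
$$

with $\eta_L=(g_1(\alpha)-r_Lg_2(\alpha))/A_2$ and $\eta_R=(g_2(\beta)-r_Rg_1(\beta))/A_1$. Multiplication yields

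$$
\det\mathbf A=r_L^2r_R^2,\qquad \operatorname{tr}\mathbf A=2r_Lr_R+2k\pi(r_L\eta_R+r_R\eta_L)+4a_1a_2\eta_L\eta_R.\tag{15}
$$

As for elastic walls [16], friction does not enter the determinant. Hence, the orbit is asymptotically stable if $|\operatorname{tr}\mathbf A|<1+r_L^2r_R^2$ and unstable if the inequality is reversed. Along (10), this is an explicit condition on $a_1$. Complex eigenvalues have modulus $r_Lr_R<1$, so an eigenvalue can leave the unit disc only through $+1$ or $-1$, in agreement with the bifurcations found numerically in [12].

## 5 Activation threshold

So far, $C_{\rm act}$ refers to one impact sequence. This section shows that it governs all of them. The condition $C<\bar C$ is assumed in Sections 5.2 and 5.3.

### 5.1 Elementary inequalities for arbitrary motions

Let a crossing in direction $j$ start at $s=t_n$ with speed $D\ge0$. It is compared with the profile

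$$
u_D(t)=\max\Big\{D+\int_s^tg_j,\ \max_{s\le s'\le t}\int_{s'}^tg_j\Big\},\tag{16}
$$

which describes a particle that cannot slide backward (the Skorokhod reflection [22]). This profile is non-negative, starts at $D$, and satisfies $\dot u_D=g_j$ wherever it is positive. It depends continuously and monotonically on $D$.

Whenever the true forward speed is positive during the crossing, it equals $D+\int_s^tg_j$ or $\int_{s'}^tg_j$, where $s'$ is its last zero. It is therefore bounded by $u_D$. Since the crossing is completed by the time $t_{n+1}$,

$$
t_{n+1}-t_n\le T\quad\Longrightarrow\quad\int_{t_n}^{t_n+T}u_D\,\mathrm dt\ge2.\tag{F}
$$

Next, let $A\ge0$ be the speed toward the wall just before $t_n$, and let $j$ now denote the direction toward that wall. Set $y(t)=A-\int_t^{t_n}g_j$. Suppose that $t_n-t_{n-1}\ge T$ and that $y>0$ on $[t_n-T,t_n]$.

Followed backward from $t_n$, the absorber has speed $y$ until it meets a wall. It cannot meet the same wall, from which it recedes monotonically. Nor can it meet the opposite wall after $t_{n-1}$. Its speed thus equals $y$ on the whole interval, and the distance covered is at most 2:

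$$
t_n-t_{n-1}\ge T\quad\Longrightarrow\quad\min_{[t_n-T,\,t_n]}y\le0\quad\text{or}\quad\int_{t_n-T}^{t_n}y\,\mathrm dt\le2.\tag{B}
$$

The conclusions of (F) and (B) are preserved under limits of the speeds, the intervals and the forcing. With $g_{\max}=C+f_+$, they imply $2\le T(D+g_{\max}T)$ and $A\le2/T+g_{\max}T$, respectively.

### 5.2 Reduction to a two-impact cycle

Let $\theta_n=t_n-nk\pi$ denote the delay of the $n$-th crossing, so that $\theta_{n+1}>\theta_n-k\pi$. Suppose that, for arbitrarily large integers $K$, some motion has an index $p\ge K$ with

$$
\theta_n\le\theta_p+1\qquad\text{for all }|n-p|\le K.\tag{17}
$$

The motion may depend on $K$. It is shown in four steps that this forces $C\ge C_{\rm act}$.

**Step 1: Selection of two impacts.** For $1\le l\le K$, consider the maxima of $\theta_n$ over the even and over the odd indices with $|n-p|\le l$. Both are non-decreasing in $l$ and lie in $(\theta_p-k\pi,\theta_p+1]$. Hence, for some $l<K$, both grow by at most $\xi=2(k\pi+1)/(K-1)$ from $l$ to $l+1$. Let $n_L$ (even) and $n_R$ (odd) attain the maxima for this $l$. Then

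$$
\theta_{n_L\pm1}\le\theta_{n_R}+\xi,\qquad\theta_{n_R\pm1}\le\theta_{n_L}+\xi .
$$

With $T_1=\theta_{n_R}-\theta_{n_L}+k\pi$ and $T_2=2k\pi-T_1$, these inequalities read

$$
\begin{aligned}
t_{n_L+1}-t_{n_L}&\le T_1+\xi, & t_{n_L}-t_{n_L-1}&\ge T_2-\xi,\\
t_{n_R+1}-t_{n_R}&\le T_2+\xi, & t_{n_R}-t_{n_R-1}&\ge T_1-\xi .
\end{aligned}\tag{18}
$$

Moreover, $t_{n_R}-t_{n_L}\equiv T_1 \pmod{2\pi}$. The two impacts may be far apart in time, but their phases fit into one period.

**Step 2: Passage to the limit.** By (18), $T_1$ and $T_2$ lie in $(-\xi,2k\pi+\xi)$. One of them, say $T_2$, is at least $k\pi$. Then (B) bounds the speeds at $t_{n_L}$, (F) bounds $T_1$ away from zero for small $\xi$, and (B) bounds the speeds at $t_{n_R}$.

Along a subsequence $K\to\infty$, the phases therefore converge modulo $2\pi$ to some $\alpha<\beta<\alpha+2k\pi$. The pre-impact speeds converge to $\hat A_2$ at the left wall and $\hat A_1$ at the right wall. On $[\alpha,\beta]$, the conclusion of (F) holds in direction 1 with initial speed $r_L\hat A_2$, and that of (B) with final speed $\hat A_1$. On $[\beta,\alpha+2k\pi]$, they hold in direction 2 with $r_R\hat A_1$ and $\hat A_2$.

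**Step 3: Construction of a cycle.** On each of the two intervals, let $u_j$ be the profile (16) with the smallest non-negative initial speed for which $\int u_j\ge2$. By (F),

$$
u_1(\alpha)\le r_L\hat A_2,\qquad u_2(\beta)\le r_R\hat A_1 .
$$

The final value of $u_j$ is at least $\hat A_j$. To see this, let $y$ be the backward profile ending at $\hat A_j$, and distinguish the two cases of (B):

- If $y(s')\le0$ for some $s'$, then $\hat A_j$ is at most the integral of $g_j$ from $s'$ to the end of the interval. This is one of the terms in (16).
- Otherwise $y>0$ and $\int y\le2$. If $y$ started above $u_j$, it would exceed every term in (16) at all times, giving $\int y>2$. So $y$ starts at or below $u_j$, and the first term in (16) gives the claim.

Consequently,

$$
u_1(\alpha)\le r_L\,u_2(\alpha+2k\pi),\qquad u_2(\beta)\le r_R\,u_1(\beta),
$$

and $(u_1,u_2)$ is a cycle. By Section 3.3, both profiles are strictly positive. Their initial speeds are then positive, and minimality gives $\int u_j=2$. Hence, $u_j$ is the reference flight $e_j$, and

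$$
E_L\le0,\qquad E_R\le0.\tag{19}
$$

**Step 4: From inequalities to an orbit.** The points $(a_1,X,Y)$ that satisfy (19) with amplitude at most $C$ form a compact set. Take one of minimal amplitude. This amplitude is non-zero by (9), and all its speeds are positive by Section 3.3.

Regard the residuals as functions of $\alpha$, $\beta$ and the amplitude. Differentiating the conditions $\int e_j=2$ gives

$$
(1+r_L)\frac{\partial E_L}{\partial\beta}=-\frac{A_1}{2a_1}-\frac{r_LD_2}{2a_2}<0,\qquad
(1+r_R)\frac{\partial E_R}{\partial\alpha}=-\frac{A_2}{2a_2}-\frac{r_RD_1}{2a_1}<0 .
$$

If $E_R<0$, a small increase of $\beta$ makes both residuals negative. The amplitude can then be lowered, which contradicts minimality. The case $E_L<0$ is excluded in the same way by increasing $\alpha$. Every minimizer thus solves (10).

Therefore, *(19) at an amplitude $C<\bar C$ implies $C\ge C_{\rm act}$, and the inequality is strict unless both residuals vanish.*

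### 5.3 Threshold condition

Let $C<C_{\rm act}$. By Section 5.2, there is a $K$ for which (17) never occurs. In any motion with infinitely many crossings, each index $p\ge K$ then has a successor within distance $K$ whose delay is larger by more than 1. Iteration yields a chain $p=p_0,p_1,\dots$ with $\theta_{p_l}\ge\theta_p+l$, which stops only on reaching an index below $K$. Two cases arise:

- **Some chain never stops.** Its indices are distinct, so $p_l\to\infty$. For $n\ge p$, take the last $l$ with $p_l\le n$. Then $n-p_l<K$ and $l\ge(n-p-K)/K$, while $\theta_n\ge\theta_p+l-Kk\pi$. Hence $\liminf\theta_n/n\ge1/K$.
- **All chains stop.** The chain from $p$ has at least $(p-K)/K$ steps, so $\theta_p\le\max_{n<K}\theta_n-(p-K)/K$. Hence $\limsup\theta_n/n\le-1/K$.

Conversely, every amplitude $C'>C_{\rm act}$ occurs in (10). Suppose that it does not, and let $I$ be the non-empty set of those $a_1$ that admit a solution with amplitude below $C'$. On $I$ one has $d\ne0$, since a line of solutions would reach $C'$. By (10), $I$ is therefore open. It is also closed in $(0,k\pi)$, because a limit of solutions is a solution whose amplitude cannot equal $C'$. Thus $I=(0,k\pi)$, which is impossible since $E_L\to\infty$ as $a_1\to0$. Together with Section 3.3, this proves the main result.

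> **Result 1.** Let $C<\bar C$. A $1{:}k$ resonant motion exists if and only if $C\ge C_{\rm act}$, and in that case a $\mathcal P_2^k$-orbit exists. For $C<C_{\rm act}$, there is an integer $K$ such that every motion with infinitely many crossings satisfies
> $$\liminf t_n/n\ge k\pi+1/K\qquad\text{or}\qquad\limsup t_n/n\le k\pi-1/K.\tag{20}$$

Step 4 also determines the influence of the parameters. Let a primed absorber be obtained by lowering a friction coefficient or raising a coefficient of restitution, and assume $C'_{\rm act}<\bar C'$.

If $C_{\rm act}\le C'_{\rm act}$ were true, then $C_{\rm act}<\bar C'\le\bar C$, and the threshold orbit of the original absorber would have positive speeds. By (7) and (8), the same point $(a_1,X,Y)$ would satisfy (19) for the primed absorber with at least one strict inequality. Step 4 would then give $C'_{\rm act}<C_{\rm act}$, a contradiction.

Hence, *within the range $C_{\rm act}<\bar C$, the threshold increases strictly with $f_L$ and $f_R$ and decreases strictly with $r_L$ and $r_R$.* This proves the effect of friction observed in [12].

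### 5.4 Motions faster than the excitation

The second alternative in (20) is now excluded for $k=1$. Let $r=\max(r_L,r_R)<1$ and $R_0=(1-r)/(1+r)$.

For a half-duration $a\le\pi/2$, (6) gives

$$
a\,e\ge1-f_+a^2-C\sqrt{a^2-a\sin2a+\sin^2a},
$$

and the radicand increases with $a$. Assume

$$
\frac{\pi^2}{4}f_++C\sqrt{1+\frac{\pi^2}{4}}<1.\tag{21}
$$

Then all reference flights with $a\le\pi/2$, and with slightly larger $a$, are positive.

For positive reference flights, (F) shows that the true departure speed is at least that of the reference flight, since otherwise $u_D<e$ throughout. Likewise, (B) shows that the true arrival speed is at most that of the reference flight, since otherwise $y>e>0$. If $t_n-t_{n-1}\ge2a$ and $t_{n+1}-t_n\le2a'$, the impact law and (6) therefore give

$$
\frac1{a'}+f_-a'-r\Big(\frac1a-f_-a\Big)\le C\operatorname{Re}\Big[\mathrm e^{\mathrm i\theta_n}\big(z(a')+r\,\overline{z(a)}\big)\Big],\qquad z(a)=1-\frac{\sin a}{a}\mathrm e^{\mathrm ia}.\tag{22}
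$$

For $a'=a$, this implies $C\ge\Gamma(a)$, where

$$
\Gamma(a)=\frac{R_0+f_-a^2}{\sqrt{\rho^2+R_0^2\sin^4a}},\qquad\rho(a)=a-\sin a\cos a.\tag{23}
$$

**Monotonicity of $\Gamma$.** The inequality $\Gamma'\le0$ is equivalent to

$$
f_-a\,(\rho^2+R_0^2\sin^4a)\le(R_0+f_-a^2)\sin^2a\,(\rho+R_0^2\sin a\cos a).
$$

For $f_-=0$, it holds for all $a>0$. In general, $\rho\le a\sin^2a$ on $(0,\pi/2]$, so it suffices that $f_-R_0\,a\sin a\,(\sin a-a\cos a)\le\rho$. Concavity of the sine gives

$$
\rho=2\int_0^a\sin^2x\,\mathrm dx\ge\frac{2\sin a}{a}\int_0^ax\sin x\,\mathrm dx=\frac{2\sin a}{a}(\sin a-a\cos a),
$$

and $f_-R_0a^2<2$ by (21). Hence, $\Gamma$ is non-increasing on $(0,\pi/2]$.

**Bound on the crossing rate.** Let $2a_*=\liminf(t_{n+1}-t_n)$. Since $\Gamma(a)\to\infty$ as $a\to0$, one can choose $a$ with $\Gamma(a)>C$ and $2a\le t_1-t_0$. By induction with (22), all later intervals exceed $2a$, so $a_*>0$. Applying (22) with $a=a_*-\xi$ and $a'=a_*+\xi$, and letting $\xi\to0$, gives

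$$
a_*\le\pi/2\quad\Longrightarrow\quad C\ge\Gamma(a_*).\tag{24}
$$

**Blocking of the phase.** Suppose that some $a_0\in(0,\pi/2]$ satisfies

$$
C<\Gamma(a_0),\qquad r-\frac{2a_0}{\pi}<\frac{R_0\,\big(a_0+r\rho(a_0)\big)}{\sqrt{a_0^2+R_0^2}}.\tag{25}
$$

The second inequality remains true for larger $a_0\le\pi/2$, as its left side decreases and its right side increases. It always holds for $a_0=\pi r/2$. It also holds for $a_0=\pi/3$ if $r\le0.8$: for $2/3\le r\le0.8$, its left side is at most $2/15$ and its right side exceeds $0.15$.

If $a_*>\pi/2$, the delays eventually increase. Otherwise, (24) and (25) give $a_*>a_0$. For $a$ slightly below $a_*$, the delay eventually drops by at most $\pi-2a$ per crossing.

Set $\zeta=z(\pi/2)+r\overline{z(a)}$, so that $|\zeta|\ge\operatorname{Re}\zeta=1+r\rho/a$. On a closed arc of phases of length $\pi-2a$, one has $\operatorname{Re}(\mathrm e^{\mathrm i\theta}\zeta)\le-|\zeta|\sin a$. By (22) with $a'=\pi/2$, a step $\theta_{n+1}\le\theta_n$ from this arc requires $C|\zeta|\sin a\le r/a-2/\pi$. However, at $a=a_*$, (24) and $\rho\le a\sin^2a$ give

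$$
C|\zeta|\sin a\ge\frac{R_0\,(a+r\rho)}{a\sqrt{a^2+R_0^2}}>\frac ra-\frac2\pi ,
$$

and the strict inequality between the outer terms persists for nearby $a$.

The delay thus increases whenever it lies in the arc, and it cannot jump over the arc downward. Since the arc repeats every $2\pi$, the sequence $\theta_n$ is bounded below. Combined with Result 1, this yields the following statement.

> **Result 2.** Let $k=1$ and $\max(r_L,r_R)<1$, and let (12), (21) and (25) hold at $C=C_{\rm act}$. Then $C_{\rm act}$ is the smallest amplitude at which any motion sustains on average at least two crossings per cycle, i.e. $\liminf t_n/n\le\pi$.

### 5.5 Coupled system

In the coupled model of [12], the oscillator has damping $\epsilon\lambda$ and base excitation $\epsilon G\sin\Omega\tau$ in normalized form. With primes denoting $\mathrm d/\mathrm d\tau$, the balance of momentum reads

$$
v''+v=\frac{\epsilon\,(v-w)-\epsilon\lambda\,(v'+\epsilon w')}{1+\epsilon}+\epsilon G\sin\Omega\tau+\epsilon^2\lambda G\,\Omega\cos\Omega\tau .
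$$

The coordinate $w$ obeys (1) and (2) in the time $\tau$, with $v''$ in place of $-C\sin t$ and with $f_{L,R}=(1+\epsilon)\mu_{L,R}\tilde g$. The inequalities (F) and (B) hold with the corresponding rates $g_j$.

Consider motions with $v^2+v'^2\le C^2$ and $|w'|\le W$, for $\Omega$ near 1. On any window of fixed length, $v''$ differs by $\mathcal O(\epsilon)$ from a harmonic of unit frequency and amplitude at most $C$.

Steps 1 and 2 use the forcing only on a window around $t_p$ whose length depends on $K$ alone. If (17) occurred for every $K$ at arbitrarily small $\epsilon$, one could choose $\epsilon\le1/K$ such that the deviation on this window is below $1/K$. The limit in Step 2 would then be a problem with harmonic forcing of amplitude at most $C$, to which Steps 3 and 4 apply unchanged. The chain argument of Section 5.3 gives the following statement.

> **Result 3.** Fix $\lambda$, $G$, $W$ and $C<\min(C_{\rm act},\bar C)$, where both amplitudes are evaluated for $k=1$ and $f_{L,R}=\mu_{L,R}\tilde g$. If $\epsilon$ and $|\Omega-1|$ are sufficiently small, no motion of the coupled system with $v^2+v'^2\le C^2$ and $|w'|\le W$ sustains on average exactly two crossings per excitation cycle.

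## 6 Analytical results

In this section, the conditions are verified for three configurations, with $k=1$ unless stated otherwise.

A general lower bound is derived first. By (9) and the Cauchy–Schwarz inequality, every solution satisfies $C\sin a_1\sqrt{1+R^2q^2}\ge Rq+h$. Here $q\ge2/\pi$, and the classical inequality $\sin a_1\le4a_1a_2/\pi^2$ gives $q\sin a_1\le2/\pi$. Hence,

$$
C_{\rm act}\ge\frac{R+\pi^2f_*/4}{\sqrt{\pi^2/4+R^2}},\qquad f_*=\min\{(1-\delta)f_R,\ (1+\delta)f_L\},\tag{26}
$$

and equality requires $a_1=\pi/2$.

### 6.1 Symmetric frictionless case

For $r_L=r_R=r$ and odd $k$, the symmetric orbits have their fold at the known amplitude [12]

$$
C_{\min}(k)=\Gamma(k\pi/2)=\frac{2R}{\sqrt{k^2\pi^2+4R^2}}.
$$

For $k=1$, condition (21) holds at this amplitude for every $r\in(0,1)$. For $k\ge3$, (6) shows that all reference flights with $a\le k\pi/2$ are positive if $C(1+k\pi/2)<1$. At $C_{\min}(k)$, this means $R^2<k\pi/(k\pi+4)$, which holds for $r\ge0.1$.

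The derivation of (24) then extends to $a_*\le k\pi/2$, and $\Gamma$ is non-increasing on the whole range. Therefore, $C_{\min}(k)$ is exactly the smallest amplitude at which any motion sustains at least two crossings per $k$ cycles. This holds for all $r\in(0,1)$ if $k=1$, and for $0.1\le r<1$ for every odd $k$.

### 6.2 Symmetric case with friction

For $f_L=f_R=f$ and $\delta=0$, the exceptional solutions at $a_1=\pi/2$ attain the bound (26). Thus

$$
C_{\rm act}=\frac{R+\pi^2f/4}{\sqrt{\pi^2/4+R^2}}=\Gamma(\pi/2),
$$

which is the fold derived in [12,13]. Since $C_{\rm act}\le2R/\pi+\pi f/2$, the condition $C_{\rm act}<\bar C$ holds for all $1/2\le r<1$ and $f\le1/2$. In this range, Result 1 shows that no other resonant motion precedes the fold.

If (21) holds at the fold, then (24) excludes all faster motions below it as well. This is the case for the example $r=0.76$, $\mu=0.5$, $\tilde g=0.211$ of [12] with $\Omega=1$ and $\epsilon\to0$. There, $C_{\rm act}\approx0.252$ and the left side of (21) is about $0.73$.

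### 6.3 Asymmetric case with friction

An upper bound follows from the choice $X=0$ and $a_1=\pi(1-\delta)/2$. By (9), the inequalities (19) then hold for $Y=\hat C$, where

$$
\hat C=\frac{1}{\cos(\pi\delta/2)}\Big[\frac{2R}{\pi(1-\delta^2)}+\frac\pi4\Big((1-\delta)^2f_R+(1+\delta)^2f_L+R\,\big|(1-\delta)f_R-(1+\delta)f_L\big|\Big)\Big].\tag{27}
$$

By Step 4, $\hat C<\bar C$ implies $C_{\rm act}\le\hat C$. It therefore suffices to check all hypotheses at the explicit amplitude $\hat C$.

Consider the range

$$
0.5\le r_L,r_R\le0.8,\qquad f_+\le0.1,\qquad\Delta=|f_R-f_L|\le0.025.\tag{28}
$$

Here $R_0\ge1/9$, $|\delta|\le1/9$ and $R+|\delta|\le1/3$, and (27) gives

$$
\hat C\le0.655R+1.66f_-+1.19\Delta\le0.385 .
$$

The three conditions of Result 2 follow:

- $\bar C\ge0.287+1.42f_-$, whereas $\hat C\le0.249+1.66f_-$. This gives (12).
- The left side of (21) is at most $0.247+1.863\cdot0.385<1$.
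- The function $\Gamma(\pi/3)|_{f_-=0}-0.655\,(R_0+1/3)/2$ increases on $1/9\le R_0\le1/3$ and exceeds $0.033$ at $R_0=1/9$. Since $R\le(R_0+1/3)/2$, one obtains $\Gamma(\pi/3)\ge0.655R+0.033+1.65f_->\hat C$. This gives (25).

Hence, throughout (28), the minimum (11) is the exact threshold for all motions with at least two crossings per cycle. The asymmetric example of [12] has $r_L=0.56$, $r_R=0.76$, $\mu_R=0.15$, $\mu_L=0.1$ and $\tilde g=0.211$. For $\Omega=1$ and $\epsilon\to0$ it lies in this range, and (26) and (27) give $0.162<C_{\rm act}<0.181$.

The closed form also reveals the effect of asymmetry itself. For $\delta\ne0$ and $a_1=\pi/2$, (10) reduces to

$$
X=-1+\frac{\pi^2R\,(f_R-f_L)}{8\delta},\qquad Y=\frac{2R}{\pi}(1+X)+\frac\pi2\bar f-\frac\pi4\,\delta\,(f_R-f_L),\tag{29}
$$

where $\bar f=(f_L+f_R)/2$. Without friction, this gives $C\ge1$, so (26) is strict. Unequal walls alone therefore always raise $C_{\rm act}$ above that of the symmetric absorber with the same $R$.

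With friction, the opposite can occur. Let the symmetric absorber with parameters $R$ and $\bar f>0$ lie in the range of Section 6.2. Its fold has

$$
X^*=-\frac{R\,(R+\pi^2\bar f/4)}{\pi^2/4+R^2}>-1,\qquad Y^*=\frac{2R}{\pi}(1+X^*)+\frac\pi2\bar f>0 .
$$

For small $f_R-f_L\neq0$, choose $\delta=\pi^2R(f_R-f_L)/(8(1+X^*))$. Then (29) has $X=X^*$ and $0<Y<Y^*$, and it is admissible by Section 3.3. A matched asymmetry of walls and friction thus lowers the threshold.

These orbits have equally spaced impacts although the absorber is asymmetric. They are not covered by the non-existence argument of [12], which also requires the two absolute post-impact speeds to be equal.

## 7 Conclusion

This work has determined the activation threshold of an asymmetric VI-NES with dry friction over all motions of the absorber. The two-impact orbits and their stability were obtained in closed form. A comparison argument then reduced every resonant motion to such an orbit of no larger amplitude. As a result, repeated impacts, sticking, long periods and chaos cannot activate the absorber earlier than the simplest orbit does. The threshold is the minimum of an explicit function of one variable, and it is strictly monotone in all four contact parameters.

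The results have several limits. The equivalence is proved for $C<\bar C$, which covers the parameter ranges of Section 6 for $k=1$ but becomes restrictive for large $k$. Faster motions are excluded only under the additional conditions of Section 5.4. Slower subharmonic motions may persist below the threshold, and the existence of a resonant orbit does not imply that a given initial state is captured by it. For the coupled system, only the necessity of the threshold has been shown. Tilted cavities, and the amplitude below which friction stops all crossings, remain to be treated.
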